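\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Av}{Av}
\numberwithin{equation}{section}

\title[Sharp inequalities between $p_g$ and $\chi$]{Sharp inequalities between the geometric genus and the Euler characteristic of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension $n$ and irregularity $q$. We determine the minimum of $p_g(X)-\chi(K_X)$ for all values of $n$, of $q$ and of the Kodaira dimension of the Albanese image. In particular, if this image is not fibred in tori, then $p_g\ge \chi+(n-1)(q-n)+1$. This strengthens the inequality $p_g\ge\chi+q-1$ of Mendes Lopes, Pardini and Pirola and weakens its hypothesis.

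Under a semistability condition, also weaker than their hypothesis, we prove that $p_g-\chi\ge (q/n)^n-(q/n-1)^n$ if $n\le 3$ or if $q$ is large with respect to $n$. Products of curves of equal genus attain this bound.

\noindent{\em 2020 Mathematics Subject Classification:} 14C20, 14K12, 14J40, 32J27.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
On a variety $X$ of maximal Albanese dimension, a general line bundle algebraically equivalent to $K_X$ has $\chi:=\chi(K_X)$ independent sections, by the generic vanishing theorem \cite{GL1}. The integer
$$\delta(X):=p_g(X)-\chi(K_X)$$
thus measures how special the canonical system is within the paracanonical system $\cP$. When $\chi>0$, a unique component $\cP_{main}$ of $\cP$ dominates $\Pic^0(X)$; it has dimension $\chi+q-1$, so it can contain $|K_X|$ only if $\delta\le q-1$. The position of $|K_X|$ in $\cP$ was studied by Beauville \cite{Be} for surfaces, where $\delta=q-1$ always, and in higher dimension in \cite{LP}, \cite{MPP} and \cite{CP}.

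Mendes Lopes, Pardini and Pirola proved in \cite[Thm. 1.2]{MPP} that $\delta\ge q-1$ if $n:=\dim X\ge3$, $q>n$ and $X$ has no Albanese general type fibration, and that equality forces $q=n+1$. Under hypotheses of the same kind one has the inequality $\chi\ge q-n$ of Pareschi and Popa \cite{PP}, and the bounds on individual Hodge numbers of \cite{Ca}, \cite{LP}, \cite{Lo} and \cite{GA}. For fixed $n$, all these grow linearly in $q$.

Our first result makes no assumption on fibrations. Denote by $\kappa$ the Kodaira dimension of the Albanese image. Then $\kappa=n$ exactly when the image is not fibred in tori, and this is so under the hypotheses of \cite[Thm. 1.2]{MPP}.

\begin{thm}\label{thm:linear}
Let $X$ be a smooth projective variety of dimension $n\ge2$ and of maximal Albanese dimension, and set $c:=q-n$. Then:
\begin{enumerate}
\item[(i)] if $\kappa=n$, then $p_g\ge\chi+(n-1)c+1$;
\item[(ii)] if $\kappa<n$, then
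$$p_g-\chi\ge\begin{cases}\kappa c+1&\text{if }\min\{\kappa,c\}\le1,\\ 8&\text{if }\kappa=c=3,\\ \kappa c&\text{otherwise.}\end{cases}$$
\end{enumerate}
These bounds are attained for every possible triple $(n,q,\kappa)$.
\end{thm}

Without Albanese general type fibrations, (i) comes from a dimension count on a Grassmannian, of the kind used in \cite{Ca} and in the proof of \cite[Thm. 1.2 (iii)]{MPP}. The new point is that $\delta$ can be controlled in the presence of fibrations (Lemma \ref{lem:fibration}).

Much more is true when the $1$-forms are evenly distributed. We call an irregular variety $X$ {\em Albanese semistable} if every subspace $W\subseteq H^0(\Omega^1_X)$ generates a subsheaf of $\Omega^1_X$ of rank at least $n\dim W/q$. This holds under the hypotheses of \cite[Thm. 1.2]{MPP}, and also for products of curves of the same positive genus. For surfaces of maximal Albanese dimension, it says that there is no irrational pencil of genus $>q/2$.

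\begin{thm}\label{thm:poly}
Let $X$ be an Albanese semistable variety of dimension $n\ge2$, and set $g:=q/n$ and $c:=q-n$. Then:
\begin{enumerate}
\item[(i)] if $n\le3$ or $q\ge(9n)^{n+2}$, then
$$p_g\ge\chi+g^n-(g-1)^n,$$
with equality if and only if $h^{k,0}(X)=\binom nkg^k$ for every $k<n$;
\item[(ii)] for all $n$ and $q$, one has $p_g\ge\chi+ng^n/(g+n-1)$;
\item[(iii)] if $c\ge1$ and $q\ge2c^2$, then $p_g\ge\chi+(q/2c^2)^c$.
\end{enumerate}
\end{thm}

A product of $n$ curves of genus $g$ gives equality in (i). We have not been able to remove the condition on $q$ for $n\ge4$, but the bound on $\delta$ in (ii) is always at least half of that in (i), and is asymptotic to it as $q\to\infty$. The orders of growth, $q^{n-1}$ for fixed $n$ and $q^c$ for fixed $c$, are optimal even without Albanese general type fibrations (Example \ref{ex:ci}).

Since $\delta$ is an alternating sum of Hodge numbers, lower bounds on these do not suffice for (i). The proof compares the Bergman kernels of holomorphic forms of consecutive degrees, by means of the Hodge--Riemann relations on $H^{k,1}(X)$. It shows that any excess of $h^{k,0}$ over $\binom nkg^k$ produces a larger excess in degree $k+1$ (Proposition \ref{prop:excess}). The metric is chosen by the scaling method of Kempf and Ness \cite{KN}, as in \cite{BCCT}. The use of log-concavity to bound a dimension from below is analogous to its use for counting bases of matroids in \cite{AOV}.

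Finally, we identify the cases of equality in the inequality of \cite{MPP}:

\begin{thm}\label{thm:para}
Let $X$ be a smooth projective variety of maximal Albanese dimension with $\kappa=n\ge3$. Then $\chi>0$, $p_g\ge\chi+q-1$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $p_g=\chi+q-1$;
\item[(b)] $|K_X|\subset\cP_{main}$;
\item[(c)] $q=n+1$ and $h^{k,0}(X)=\binom qk$ for every $k<n$.
\end{enumerate}
\end{thm}

\noindent{\bf Notation and conventions:} The ground field is $\C$. We write $H^k:=H^0(\Omega^k_X)$ and $h^{k,0}:=\dim H^k$, so that
\begin{equation}\label{eq:delta}
\delta=\sum_{k=0}^{n-1}(-1)^{n-1-k}h^{k,0}.
\end{equation}
For $1$-forms $\be_j$ and $I=\{i_1<\dots<i_k\}$, we set $\be_I:=\be_{i_1}\wedge\dots\wedge\be_{i_k}$. References to \cite{MPP} follow the arXiv version.

\section{Preliminaries}

\subsection{Subvarieties of abelian varieties}
Let $Z$ be an irreducible subvariety of dimension $n$ of an abelian variety $A$, and let $V:=H^0(\Omega^1_A)$. We say that $Z$ {\em generates} $A$ if $Z-Z$ does. Let $B$ be the identity component of the stabilizer of $Z$; one says that $Z$ is {\em fibred in tori} if $B\ne0$. The quotient $Z/B$ is not fibred in tori, and its dimension is the Kodaira dimension of $Z$ \cite[\S10]{Ue}.

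The subvariety $Z$ is {\em geometrically non-degenerate} if no nonzero decomposable element of $\ext^nV$ vanishes on it. We use the following criterion \cite[Lem. II.12]{Ra}:

\begin{thm}[Ran]\label{thm:ran}
$Z$ is geometrically non-degenerate if and only if, for every quotient $A\to A_1$, the image of $Z$ has dimension $\min\{n,\dim A_1\}$.
\end{thm}

An {\em Albanese general type fibration} of $X$ is a fibration onto a variety $Y$ of maximal Albanese dimension with $0<\dim Y<n$ and $q(Y)>\dim Y$. By the theorem of Catanese and Ran (\cite{Ca}, \cite{Ra}; see \cite[Thm. 2.1]{MPP}), a variety with $q>n$ has no such fibration if and only if any $n$ independent $1$-forms have nonzero wedge product. In that case every $W\subseteq H^1$ generates a sheaf of rank $\min\{n,\dim W\}$, so $X$ is Albanese semistable, and $\kappa=n$ by Theorem \ref{thm:ran}.

\subsection{Generic vanishing}
The next statement is the dual form of the exactness of the derivative complex of $K_X$ in a general direction (\cite{GL1}, \cite{GL2}; see \cite[Thm. 2.5 and Lem. 4.2]{MPP}).

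\begin{thm}[Green--Lazarsfeld]\label{thm:gl}
If $X$ has maximal Albanese dimension and $\al\in H^1$ is general, then the complex $0\to H^0\to H^1\to\dots\to H^n$ given by $\al\wedge$ is exact.
\end{thm}
By \eqref{eq:delta} and semicontinuity, it follows that
\begin{equation}\label{eq:rank}
\delta(X)=\max_{\al\in H^1}\dim(\al\wedge H^{n-1}).
\end{equation}

\subsection{Semipositive forms}
We need two facts on intersection numbers, for which we refer to \cite[\S5]{De} and \cite{Po} respectively.

\begin{thm}\label{thm:nef}
Let $\xi,\eta$ be closed semipositive $(1,1)$-forms on a compact K\"ahler manifold of dimension $n$. Then:
\begin{enumerate}
\item[(i)] {\rm (Khovanskii--Teissier)} the sequence $\int\xi^k\eta^{n-k}$, $0\le k\le n$, is a limit of positive log-concave sequences;
\item[(ii)] {\rm (Popovici)} if $\int\eta^n>n\int\eta^{n-1}\xi$, then the class of $\eta-\xi$ contains a closed positive current.
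\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:linear}}
For $Z\subseteq A$ irreducible of dimension $n>0$, let $R^k(Z)$ be the space of $k$-forms on the smooth locus of $Z$ obtained by restricting $\ext^kV$. We set
$$r(Z):=\dim R^n(Z),\qquad d(Z):=\max_{\al\in V}\dim(\al\wedge R^{n-1}(Z)).$$
If $X$ has maximal Albanese dimension and Albanese image $Z$, then $\delta(X)\ge d(Z)$ by \eqref{eq:rank}. The theorem rests on the following two statements.

\begin{lem}\label{lem:fibration}
Let $Z_1$ be the image of $Z$ in a quotient $A_1$ of $A$, and let $Z_2$ be a component of a general fibre of $Z\to Z_1$. Assume that both have positive dimension, and write $r_i:=r(Z_i)$, $d_i:=d(Z_i)$. Then
$$r(Z)\ge r_1r_2,\qquad d(Z)\ge r_1r_2-(r_1-d_1)(r_2-d_2).$$
\end{lem}

\begin{prop}\label{prop:product}
Assume that $Z$ generates $A$, is not fibred in tori, and has dimension $n>0$ and codimension $c$. Then there are positive integers $n_1,\dots,n_s$ with sum $n$, and $c_1,\dots,c_s$ with sum $c$, such that
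$$r(Z)\ge P:=\prod_{i=1}^s(n_ic_i+1),\qquad d(Z)\ge P-\prod_{i=1}^sc_i.$$
\end{prop}

We first deduce the inequalities of the theorem. Their sharpness is shown in Example \ref{ex:sharp}.

\begin{proof}[Proof of Thm. \ref{thm:linear}]
In the notation of Proposition \ref{prop:product}, set $x_i:=n_ic_i$. Let $E$ be the sum of the $2^s-1-s-\binom s2$ products of at least three of the $x_i$. Since $n_ic_j+n_jc_i\le x_ix_j+1$, expanding $P$ gives
\begin{equation}\label{eq:P}
P\ge nc+1-\binom s2+E\ge nc+2^s-s^2.
\end{equation}

(i) We apply the proposition to the Albanese image, and we must check that $P-\prod c_i\ge(n-1)c+1$. For $s=1$ this is an equality. For $s=2$ it reads
$$(n_1n_2-1)c_1c_2\ge(n_2-1)c_1+(n_1-1)c_2,$$
which holds because $n_1n_2-1\ge(n_1-1)+(n_2-1)$. For $s\ge3$, the term $\prod x_i$ of $E$ is at least $\prod c_i$, so the computation in \eqref{eq:P} yields $P-\prod c_i\ge nc+2^s-s^2-1$. This suffices, since $c\ge s\ge3$ and $2^s-s^2\ge-1$.

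(ii) If $\kappa=0$, the Albanese image $Z$ is all of $A$ and $d(Z)=1$. Otherwise let $B$ be the identity component of the stabilizer of $Z$. We have $r(B)=d(B)=1$, so Lemma \ref{lem:fibration} gives $\delta\ge d(Z)\ge r(Z/B)$. Now apply Proposition \ref{prop:product} and \eqref{eq:P} to $Z/B$, which has dimension $\kappa$ and codimension $c$. If $\min\{\kappa,c\}=1$, then $s=1$ and $P=\kappa c+1$. If $s\ne3$, then $P\ge\kappa c$. If $s=3$, then $P\ge\kappa c-2+x_1x_2x_3$, which is at least $\kappa c$ unless all the $x_i$ equal $1$. In that last case $\kappa=c=3$ and $P=8$.
\end{proof}

It remains to prove the lemma and the proposition.

\begin{proof}[Proof of Lemma \ref{lem:fibration}]
Set $n_i:=\dim Z_i$. Write $V=V_1\oplus V_2$, with $V_1$ the space of forms pulled back from $A_1$. The components of the general fibres are homologous, being the general fibres of a Stein factorization; let $m$ be their number. For $\sigma,\sigma'\in\ext^{n_1}V_1$ and $\tau,\tau'\in\ext^{n_2}V_2$, integration along the fibres gives
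$$\int_Z\sigma\wedge\tau\wedge\overline{\sigma'\wedge\tau'}=\pm m\int_{Z_1}\sigma\wedge\bar\sigma'\int_{Z_2}\tau\wedge\bar\tau'.$$
Up to a constant factor, these three pairings are definite on $R^n(Z)$, $R^{n_1}(Z_1)$ and $R^{n_2}(Z_2)$. Hence the wedge product embeds $R^{n_1}(Z_1)\otimes R^{n_2}(Z_2)$ in $R^n(Z)$, which proves the first inequality.

Choose general $\al_i\in V_i$. For $t\in\C$ define
\begin{gather*}
\phi_t\colon(\ext^{n_1-1}V_1\otimes\ext^{n_2}V_2)\oplus(\ext^{n_1}V_1\otimes\ext^{n_2-1}V_2)\to R^n(Z),\\
\phi_t(u,w):=(\al_1+t\al_2)\wedge u+\al_2\wedge w.
\end{gather*}
The form $\al_1\wedge w$ vanishes on $Z$. So for $t\ne0$ we have $\phi_t(u,w)=(\al_1+t\al_2)\wedge(u+t^{-1}w)$, and $\phi_t$ has rank at most $d(Z)$. By semicontinuity, so does $\phi_0$. The image of $\phi_0$ is
$$(\al_1\wedge R^{n_1-1}(Z_1))\otimes R^{n_2}(Z_2)+R^{n_1}(Z_1)\otimes(\al_2\wedge R^{n_2-1}(Z_2)),$$
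which has dimension $r_1r_2-(r_1-d_1)(r_2-d_2)$.
\end{proof}

\begin{proof}[Proof of Prop. \ref{prop:product}]
Note that $c>0$. Assume first that $Z$ is geometrically non-degenerate. The wedge product then defines a morphism from the Grassmannian of $n$-planes of $V$ to $\pp(R^n(Z))$. It is finite, since it is given by a base point free subsystem of the Pl\"ucker system, so $r(Z)\ge nc+1$. The planes containing a fixed $\al\ne0$ form a subvariety of dimension $(n-1)c$ that maps to $\pp(\al\wedge R^{n-1}(Z))$. Thus $d(Z)\ge(n-1)c+1$, and we can take $s=1$.

In general we argue by induction on $n$. If $Z$ is geometrically degenerate, Theorem \ref{thm:ran} gives an abelian subvariety $B$ such that the image $Z_1\subset A/B$ has dimension $n_1<\min\{n,\dim A/B\}$. Choose $B$ with $n_1$ minimal and, subject to this, with $\dim B$ minimal. Then $Z_1$ generates $A/B$, so $n_1>0$. Moreover $Z_1$ is geometrically non-degenerate, by Theorem \ref{thm:ran} and the minimality of $n_1$.

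Let $Z_2$ be a component of a very general fibre. Recall that $A$ has countably many abelian subvarieties. If $Z_2$ lay in a translate of an abelian subvariety $B'\subsetneq B$, so would each component of a general fibre. The image of $Z$ in $A/B'$ would then have dimension $n_1$, contrary to the choice of $B$. Similarly, if $Z_2$ were fibred in tori, so would be $Z$. Hence the inductive hypothesis applies to a translate of $Z_2$ in $B$, and the codimensions of $Z_1$ in $A/B$ and of $Z_2$ in $B$ add up to $c$.

The function $r_1r_2-(r_1-d_1)(r_2-d_2)$ is non-decreasing in each variable on the region $0\le d_i\le r_i$. We may therefore substitute the bounds for $Z_1$ and $Z_2$ in Lemma \ref{lem:fibration}, and this gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}
In this section $X$ is Albanese semistable; in particular it has maximal Albanese dimension. We set
$$e_k:=h^{k,0}-\binom nkg^k.$$
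The main step is the following estimate.

\begin{prop}\label{prop:excess}
One has $e_k\ge0$ for every $k$, and $g\,e_k\le(9n)^{n+1}e_{k+1}$ for $0\le k\le n-2$.
\end{prop}

\begin{proof}[Proof of Thm. \ref{thm:poly} (i), assuming Prop. \ref{prop:excess}]
By \eqref{eq:delta},
$$\delta-\big(g^n-(g-1)^n\big)=e_{n-1}-e_{n-2}+e_{n-3}-\cdots.$$
Since $e_0=e_1=0$, the claim follows at once for $n\le3$. If $q\ge(9n)^{n+2}$, then $0\le e_k\le e_{k+1}/9$ for $k\le n-2$. The alternating sum is then at least $\frac89e_{n-1}$, and it vanishes only if $e_k=0$ for every $k<n$.
\end{proof}

\subsection{The choice of a metric}
A basis $\al_1,\dots,\al_q$ of $H^1$ defines a closed semipositive form $\om:=i\sum\al_j\wedge\bar\al_j$, which does not change under unitary changes of the basis. It is K\"ahler on the dense open set $X^\circ$ where $H^1$ generates $\Omega^1_X$. On $H^k$ we use the positive definite Hermitian product
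$$\langle\ga,\nu\rangle:=\frac{i^{k^2}}{(n-k)!}\int_X\ga\wedge\bar\nu\wedge\om^{n-k}.$$
This is the $L^2$ product on $X^\circ$ for the measure $dv:=\om^n/n!$.

\begin{lem}\label{lem:balance}
For every $0<\la<g$ there is a basis such that $\int dv=1$ and $\|\sum t_j\al_j\|^2\le\la^{-1}\sum|t_j|^2$ for all $t\in\C^q$.
\end{lem}
\begin{proof}
Fix a basis. For $M\in SL_q(\C)$, let $\om_M$ be the form defined by its transform under $M$. We claim that $f(M):=\log\int\om_M^n$ is bounded below.

Write $\om_M=i\sum e^{t_j}u_j\wedge\bar u_j$, where $(u_j)$ is a unitary transform of the fixed basis, $t_1\ge\dots\ge t_q$ and $\sum t_j=0$. Let $\mathcal I$ be the set of $n$-element subsets $I\subseteq\{1,\dots,q\}$ with $|I\cap\{1,\dots,j\}|\ge jn/q$ for every $j$. Summation by parts shows that $\sum_{j\in I}t_j\ge0$ for $I\in\mathcal I$. Hence
$$\frac1{n!}\int\om_M^n\ge\sum_{I\in\mathcal I}i^{n^2}\int u_I\wedge\bar u_I.$$
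The indices $j$ at which the rank of the sheaf generated by $u_1,\dots,u_j$ increases form a set $I$ with $u_I\ne0$, and $I\in\mathcal I$ by semistability. So the right hand side is a positive continuous function on the unitary group, and the claim follows by compactness.

Give $SL_q(\C)$ a right invariant Riemannian metric; it is complete. By Ekeland's principle \cite{Ek}, there are points where $df$ is arbitrarily small. At such a point, rescale the basis so that $\int dv=1$. The derivative of $f$ in the direction of a traceless Hermitian matrix $T$ is $2\sum T_{jk}\langle\al_k,\al_j\rangle$. The Gram matrix of the $\al_j$ has trace $n$, so it is arbitrarily close to $n/q=1/g$ times the identity.
\end{proof}

We fix $\la$ and such a basis, and we let $\la$ tend to $g$ at the end of each argument.

Let $x\in X^\circ$. After a unitary change of basis, $\al_{n+1},\dots,\al_q$ vanish at $x$. Then $\al_1(x),\dots,\al_n(x)$ is a unitary coframe, which can be chosen at will. For $j\le n$ set $\be_j:=\sqrt\la\,\al_j$, so that $\|\be_j\|\le1$, and put
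$$\theta:=i\sum_{j=1}^n\be_j\wedge\bar\be_j,\qquad m_k:=\frac1{n!}\int\theta^k\om^{n-k}.$$
We denote by $\Av_k$ the average over the $k$-element subsets $I$ of $\{1,\dots,n\}$. Then $m_k=\Av_k\|\be_I\|^2>0$, $m_0=1$ and $m_1\le1$. Theorem \ref{thm:nef} (i) therefore gives
\begin{equation}\label{eq:m}
1=m_0\ge m_1\ge\dots\ge m_n.
\end{equation}
Let $b_j\colon H^k\to H^{k+1}$ be the map $\ga\mapsto\be_j\wedge\ga$, and let $b_j^*$ be its adjoint.

\begin{lem}\label{lem:norm}
For $\ga\in H^k$, $k<n$, one has $\|b_j\ga\|^2\le(n-k)\|\ga\|^2$.
\end{lem}
\begin{proof}
Set $\xi:=i\be_j\wedge\bar\be_j$. The inequality $\|\be_j\|\le1$ means that $n\int\om^{n-1}\xi\le\int\om^n$. By Theorem \ref{thm:nef} (ii), the class of $t\om-\xi$ contains a closed positive current for every $t>1$. Pair it with the closed semipositive form $i^{k^2}\ga\wedge\bar\ga\wedge\om^{n-k-1}$, and let $t\to1$.
\end{proof}

\subsection{A consequence of the Hodge--Riemann relations}
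Set $\pi:=\theta-\om$. For $k<n$, consider the operator $A_k:=\sum_jb_j^*b_j-(n-k)$ on $H^k$. It satisfies
\begin{equation}\label{eq:A}
\langle A_k\ga,\nu\rangle=\frac{i^{k^2}}{(n-k-1)!}\int\pi\wedge\ga\wedge\bar\nu\wedge\om^{n-k-1}.
\end{equation}

\begin{lem}\label{lem:hr}
For $0\le k<n$ one has
$$y_k:=\Av_k\|A_k\be_I\|^2\le n^2(9n)^k(1-m_{k+1}).$$
\end{lem}
\begin{proof}
We have $y_0=n^2(1-m_1)^2$, so let $k\ge1$. Define a Hermitian form $S$ on $H^{k,1}(X)$ and a linear map $\Lambda\colon H^{k,1}(X)\to H^{k-1}$ by
\begin{align*}
S(u,u')&:=\frac{i^{(k+1)^2}}{(n-k-1)!}\int u\wedge\overline{u'}\wedge\om^{n-k-1},\\
\langle\Lambda u,\ga\rangle&:=\frac{i^{(k-1)^2}}{(n-k)!}\int u\wedge\bar\ga\wedge\om^{n-k}.
\end{align*}
We claim that $\|\Lambda u\|^2-S(u,u)\ge0$. Suppose first that $\om$ is K\"ahler, and write $u=u_0+\om\wedge v$ with $u_0$ primitive. Then
$$\Lambda u=(n-k+1)v,\qquad S(u,u)=S(u_0,u_0)+(n-k+1)(n-k)\|v\|^2,$$
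and $S(u_0,u_0)\le0$ by the Hodge--Riemann relations. This proves the claim in the K\"ahler case. In general, add a small K\"ahler form to $\om$ and pass to the limit. The map $\Lambda$ varies continuously, because the product on $H^{k-1}$ remains definite.

Thus $S$ is the difference of two positive semidefinite forms, whose sum is $N(u):=2\|\Lambda u\|^2-S(u,u)$. By Cauchy--Schwarz,
$$|S(u,u')|^2\le N(u)N(u').$$
We apply this to the classes $u=\pi\wedge\ga$ and $u'=\nu\wedge\bar\be_j$, with $\ga\in H^{k-1}$ and $\nu\in H^k$. From the definitions and \eqref{eq:A} we get
\begin{gather*}
|S(u,u')|=|\langle A_k(\be_j\wedge\ga),\nu\rangle|,\qquad\Lambda u=A_{k-1}\ga,\\
\|\Lambda u'\|=\|b_j^*\nu\|,\qquad S(u',u')=-\|b_j\nu\|^2.
\end{gather*}
Lemma \ref{lem:norm} gives $N(u')\le3n\|\nu\|^2$. Since $\nu$ is arbitrary,
\begin{equation}\label{eq:step}
\|A_k(\be_j\wedge\ga)\|^2\le3n\big(2\|A_{k-1}\ga\|^2-S(\pi\wedge\ga,\pi\wedge\ga)\big).
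\end{equation}
Now $\sum_{|J|=k-1}i^{(k-1)^2}\be_J\wedge\bar\be_J=\theta^{k-1}/(k-1)!$. Together with \eqref{eq:m}, this yields
\begin{align*}
\Av_{k-1}S(\pi\wedge\be_J,\pi\wedge\be_J)&=(n-k+1)(n-k)(m_{k+1}-2m_k+m_{k-1})\\
&\ge-n^2(1-m_{k+1}).
\end{align*}
Take $\ga=\be_J$ in \eqref{eq:step} and average over $J$ and $j\notin J$. We obtain
$$y_k\le6n\,y_{k-1}+3n^3(1-m_{k+1}).$$
The lemma follows by induction, using $1-m_k\le1-m_{k+1}$.
\end{proof}

\subsection{Bergman kernels}
For $|I|=k$, define $\rho_I\in H^k$ by the condition
$$\ga(x)=\sum_{|I|=k}\langle\ga,\rho_I\rangle\be_I(x)\quad\text{for all }\ga\in H^k.$$
Then $\langle\be_I,\rho_I\rangle=1$. If $j\notin I$ and $\be_j\wedge\be_I=\pm\be_{I\cup j}$, comparing coefficients in $(\be_j\wedge\ga)(x)$ gives, with the same sign,
\begin{equation}\label{eq:rho}
\rho_I=\pm b_j^*\rho_{I\cup j}.
\end{equation}
Let $M\subseteq H^k$ be a subspace, with orthonormal basis $(\ga_l)$ and orthogonal projection $p_M$. Its Bergman function $B_M:=\sum_l|\ga_l|^2$ satisfies
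\begin{equation}\label{eq:bergman}
\dim M=\int_{X^\circ}B_M\,dv,\qquad B_M(x)=\la^k\sum_{|I|=k}\|p_M\rho_I\|^2.
\end{equation}

\begin{proof}[Proof of Prop. \ref{prop:excess}]
Set $z_k:=\Av_k\|\rho_I-\be_I\|^2$ and $\eps_k(x):=\Av_k\|\rho_I\|^2-1$. Since $\langle\be_I,\rho_I\rangle=1$, we have
\begin{equation}\label{eq:eps}
\eps_k=z_k+(1-m_k),
\end{equation}
a sum of two non-negative terms. By \eqref{eq:bergman},
\begin{equation}\label{eq:excess}
h^{k,0}-\binom nk\la^k=\binom nk\la^k\int_{X^\circ}\eps_k\,dv.
\end{equation}
Letting $\la\to g$, we get $e_k\ge0$.

Let $k<n$. Sum \eqref{eq:rho} over $j\notin I$, and subtract the identity
$$(n-k)\be_I+A_k\be_I=\sum_{j\notin I}\pm b_j^*\be_{I\cup j}.$$
The result is
$$(n-k)(\rho_I-\be_I)=A_k\be_I+\sum_{j\notin I}\pm b_j^*(\rho_{I\cup j}-\be_{I\cup j}).$$
By Lemma \ref{lem:norm}, it follows that $z_k\le2y_k+2n\,z_{k+1}$. Lemma \ref{lem:hr}, \eqref{eq:m} and \eqref{eq:eps} now give, at every point of $X^\circ$,
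$$\eps_k\le2n\,z_{k+1}+\big(2n^2(9n)^k+1\big)(1-m_{k+1})\le3n^2(9n)^k\eps_{k+1}.$$
Integrate, use \eqref{eq:excess} and let $\la\to g$:
$$g\,e_k\le\frac{k+1}{n-k}\,3n^2(9n)^k\,e_{k+1}.$$
For $k\le n-2$ the coefficient is at most $(9n)^{n+1}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Thm. \ref{thm:poly}]
(ii) Let $\al\in H^1$ be general, and set $M:=\al\wedge H^{n-1}$ and $M':=\al\wedge H^{n-2}$. By Theorem \ref{thm:gl}, $\dim M=\delta$ and $\dim M'=h^{n-1,0}-\delta$.

Let $x\in X^\circ$ with $\al(x)\ne0$, and choose the coframe so that $\be_1(x)$ is proportional to $\al(x)$. Write $\rho:=\rho_{\{1,\dots,n\}}$, and let $I(j)$ be the complement of $j$ in $\{1,\dots,n\}$. Then $p_{M'}\rho_{I(1)}=0$. Since $b_jM'\subseteq M$, equation \eqref{eq:rho} gives $p_{M'}\rho_{I(j)}=\pm p_{M'}b_j^*p_M\rho$. By Lemma \ref{lem:norm}, this vector has norm at most $\|p_M\rho\|$. Hence $\la B_{M'}\le(n-1)B_M$. Integrating and letting $\la\to g$, we find
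$$g(h^{n-1,0}-\delta)\le(n-1)\delta.$$
The claim follows because $h^{n-1,0}\ge ng^{n-1}$.

(iii) Note that $c\le n$. At $x\in X^\circ$, write $\om=\om_1+\om_2$ with $\om_1:=\theta/\la$. The form $\om_2=i\sum_{j>n}\al_j\wedge\bar\al_j$ satisfies $\om_2^{c+1}=0$, so the numbers
$$w_j:=\frac1{n!}\binom n{c-j}\int\om_1^{n-c+j}\om_2^{c-j},\qquad0\le j\le c,$$
have sum $1$. Moreover $\sum(c-j)w_j=\sum_{j>n}\|\al_j\|^2\ge n-n/\la$. Thus $\sum jw_j\le\mu:=c-n+n/\la$, and $\mu$ tends to $c^2/q\le1/2$ as $\la\to g$. In particular $w_1\le\mu$ and $w_0\ge1-\mu$. By Theorem \ref{thm:nef} (i),
$$w_c\le w_1^c\,w_0^{1-c}\le\mu^c(1-\mu)^{1-c}.$$

Let $R\subseteq H^n$ be the image of $\ext^nH^1$. The form $\al_1\wedge\dots\wedge\al_n\in R$ has pointwise norm $1$ at $x$ and squared $L^2$ norm $w_c$, so $B_R(x)\ge1/w_c$. Integrating and letting $\la\to g$, we get $\dim R\ge2(q/2c^2)^c$. Finally, choose a basis of $R$ made of forms $\al_I$. Some index $j$ occurs in at least $\frac nq\dim R\ge\frac12\dim R$ of them, and these lie in $\al_j\wedge H^{n-1}$. We conclude by \eqref{eq:rank}.
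\end{proof}

\section{Paracanonical systems}

\begin{proof}[Proof of Thm. \ref{thm:para}]
If $\chi=0$, the Albanese image is fibred in tori by \cite[Thm. 3]{EL}; hence $\chi>0$. We have $c=q-n\ge1$, and Theorem \ref{thm:linear} (i) can be written as
\begin{equation}\label{eq:gap}
\delta-(q-1)\ge(n-2)(c-1)\ge0.
\end{equation}
If (b) holds, then $|K_X|$ is a proper subvariety of $\cP_{main}$, so $\delta\le q-1$ and (a) holds. That (c) implies (a) follows from \eqref{eq:delta}.

Assume (a). Then $q=n+1$ by \eqref{eq:gap}. The Albanese image is a divisor that is not fibred in tori, so it is geometrically non-degenerate by Theorem \ref{thm:ran}. Hence $X$ has no Albanese general type fibration, and (b) follows from \cite[Thm. 1.2 (ii)]{MPP}.

It remains to prove (c). Put $V:=H^1$. Every element of $\ext^nV$ is decomposable, so $\ext^nV$ injects into $H^n$, and therefore $\ext^kV$ injects into $H^k$ for every $k\le n$. As $\delta=n$, equation \eqref{eq:rank} shows that
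$$\al\wedge H^{n-1}=\al\wedge\ext^{n-1}V\quad\text{for every }\al\in V.$$
Let $\ga\in H^k$ with $k<n$. Then $\be\mapsto\be\wedge\ga$ defines a linear map $\phi\colon\ext^{n-k}V\to\ext^nV$, which sends multiples of any $\al\in V$ to multiples of $\al$. Consequently the multilinear map
$$(\al_0,\dots,\al_{n-k})\mapsto\al_0\wedge\phi(\al_1\wedge\dots\wedge\al_{n-k})\in\ext^{n+1}V$$
is alternating. By duality in the exterior algebra, it is given by wedging with some $\ga_0\in\ext^kV$. So $\be\wedge(\ga-\ga_0)=0$ on $X$ for every $\be\in\ext^{n-k}V$. Since $V$ generates $\Omega^1_X$ generically, $\ga=\ga_0$. Thus $H^k=\ext^kV$.
\end{proof}

\section{Examples and open questions}

\begin{ex}\label{ex:sharp}
\underline{Sharpness of Theorem \ref{thm:linear}.}\\
Let $C_h$ be a curve of genus $h$, and let $\Theta_m$ be a smooth theta divisor in a principally polarized abelian variety of dimension $m+1$. Then $q(\Theta_m)=p_g(\Theta_m)=m+1$ and $\chi(K_{\Theta_m})=1$.

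For (i), take $X=\Theta_n$ if $c=1$, and $X=C_c\times\Theta_{n-1}$ if $c\ge2$. In the second case $p_g=nc$ and $\chi=c-1$. In both cases $\delta=(n-1)c+1$.

For (ii), note that $\kappa=0$ if and only if $c=0$. Take $X=Y\times T$ with $T$ an abelian variety of dimension $n-\kappa$, so that $\delta(X)=p_g(Y)$. The bounds are attained by the following choices of $Y$: a point if $\kappa=0$; $C_{c+1}$ if $\kappa=1$; $\Theta_\kappa$ if $c=1$; $C_2^3$ if $\kappa=c=3$; and $C_c\times\Theta_{\kappa-1}$ otherwise.
\end{ex}

\begin{ex}
\underline{Products of curves.}\\
Let $X$ be a product of $n$ curves of genus $g\ge1$, so that $H^1=V_1\oplus\dots\oplus V_n$ and $\delta=g^n-(g-1)^n$. Filter a subspace $W\subseteq H^1$ by its intersections with the spaces $V_i\oplus\dots\oplus V_n$. At least $\dim W/g$ of the graded pieces are nonzero. Lifting a nonzero element from each of them gives forms that are independent at a general point. Hence $X$ is Albanese semistable, and it gives equality in Theorem \ref{thm:poly} (i).
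\end{ex}

\begin{ex}\label{ex:ci}
\underline{Complete intersections.}\\
Let $X$ be a smooth complete intersection of ample divisors in a simple abelian variety of dimension $q>n\ge2$. By the Lefschetz theorem, $h^{k,0}=\binom qk$ for $k<n$, and by Theorem \ref{thm:ran} there is no Albanese general type fibration. Here $\delta=\binom{q-1}{n-1}=\binom{q-1}c$, so the exponents in Theorem \ref{thm:poly} cannot be improved.
\end{ex}

\begin{ex}
\underline{The parity condition.}\\
Part (iv) of \cite[Thm. 1.2]{MPP} expresses the equality $\delta=q-1$, for $q=n+1$, by the oddness of $\binom hn$, where $h=\sum_{j\ge0}h^{n-1-2j,0}$. This condition follows from Theorem \ref{thm:para} (c), which gives $h=2^n-1$, but it is not sufficient. Indeed, the varieties $X\subset D\times Y$ of \cite[Ex. 5.3]{MPP} have $\delta=q-1+p_g(Y)$ and $h=2^n-1+p_g(Y)$. They have no irregular fibration if the abelian variety containing $D$ is simple, and the hypersurface $Y$ can be chosen so that $p_g(Y)$ is a positive multiple of $2^n$.
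\end{ex}

Two problems remain open.

\begin{qst}
Does Theorem \ref{thm:poly} (i) hold for $n\ge4$ with no condition on $q$?
\end{qst}

\begin{qst}
The extremal examples above for Theorem \ref{thm:poly} have irrational pencils. If $q>n$ and $X$ has no Albanese general type fibration, is $p_g-\chi\ge\binom{q-1}{n-1}$, at least asymptotically as $q\to\infty$?
\end{qst}

\end{document}
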